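# Optimal Lower Bounds for MAP List Decoding of Codes with Large Minimum Distance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a linear code with large minimum distance and MAP block error probability $P$ on a binary-input memoryless output-symmetric channel. Mondelli, Hassani, and Urbanke proved that its error probability with list size $L$ is at least a constant times $P^{2^{L-1}}$, or $P^L$ on the erasure channel. Hence a finite list does not change the scaling exponent. We find the optimal dependence on $P$. On the erasure channel, the exact answer is the probability that a Poisson variable of mean $-\ln(1-P)$ exceeds $\log_2 L$. On every other channel, the list error probability is at least a constant times $P^2/L$, even for nonlinear codes, and neither exponent can be improved. For $L=2$ the optimal order is $P^2\ln(1/P)$. On the Gaussian channel, for $L\ge4$, the optimal bound is asymptotic to $P^2/(L-2)$ as $P\to0$.

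## I. Introduction

***Scaling Exponent.*** Consider a family of codes used over a binary-input memoryless output-symmetric channel (BMSC) $W$ of capacity $C$. The family obeys a *scaling law*, with exponent $\mu$ and mother curve $f$, if its block error probability tends to $f(z)$ when the length $N$ grows and the rate $R$ satisfies $N^{1/\mu}(C-R)=z$. In this regime the error probability does not vanish, so error exponents say little about it.

***List Decoding.*** A list decoder outputs $L$ candidates and fails if the transmitted codeword is not among them. Let $P_e(L)$ be the error probability of the MAP list decoder. Motivated by list decoding of polar codes [2], Mondelli, Hassani, and Urbanke [1] proved the *Divide and Intersect* (DI) bound
$$P_e(L+1)\ge \tfrac{3}{16}P_e(L)^2 \tag{1}$$
for linear codes with large minimum distance. On the binary erasure channel (BEC), $L+1$ can be replaced by $2L$. It follows that the scaling exponent is the same for all finite $L$. However, each iteration of (1) squares the error probability, so the resulting bound on the mother curve decays doubly exponentially in $L$.

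***Related Work.*** The proof of (1) rests on the Harris–FKG inequality [3]. On the BEC and the binary symmetric channel, Gladkov's strengthening of that inequality [4] can be used to raise $3/16$ to about $1/2$ for small error probabilities, but the squaring remains. Pernice, Sprumont, and Wootters [5], building on the sharp threshold theorem of Tillich and Zémor [6], and later Kougang-Yombi and Hązła [7], deduce reliable unique decoding from worst-case list decodability. Their conclusion holds on a slightly better channel, whereas we keep the channel fixed. Polynomial tails for the rank of the transmitted word are classical in sequential decoding and guessing [8], [9]. There they are derived from the rate, and here from $P_e(1)$.

***Contribution of the Present Work.*** We replace (1) by bounds that compare two list sizes in a single step, and we show that the comparison with $L=1$ is optimal. The table refers to $P=P_e(1)$, fixed $L$, and minimum distance tending to infinity. Its asymptotics are for $P\to0$.

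| Channel and list size | Bound of [1] | Optimal bound |
|---|---|---|
| BEC, $L=2^k$ | $(3/16)^{L-1}P^{L}$ | exact for all $P$, and $\sim P^{k+1}/(k+1)!$ |
| Any other BMSC, $L=2$ | $(3/16)P^2$ | $\Theta(P^2\ln(1/P))$ |
| Any other BMSC, $L\ge3$ | $(3/16)^{2^{L-1}-1}P^{2^{L-1}}$ | $\Theta(P^2)$, and at least $c_WP^2/L$ |
| Gaussian, $L\ge4$ | as above | $\sim P^2/(L-2)$ |

On the BEC, we use sprinkling, a standard device from percolation, to show that the dimension of the ambiguity is nearly a mixture of Poisson variables. On the other channels, we push one of two likely codewords ahead of the other by a factor $e^g$, at a cost of only $e^{-g/2}$ in probability.

***Organization.*** Section II states the main results. Sections III and IV prove the lower bounds for the BEC and for the other channels. Section V proves optimality, Section VI treats the Gaussian channel, and Section VII lists what remains open.

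## II. Main Results for MAP Decoding with List

Let $\mathcal C$ be a binary code with minimum distance $d$. A uniformly chosen codeword $X$ is sent over $W$, and $Y$ is received. Let $K$ be the number of codewords, including $X$, that are at least as likely as $X$ given $Y$. As in [1], ties count as errors, so that $P_e(L)=\mathbb P(K>L)$.

Order the codewords by decreasing likelihood, breaking ties by a fixed order on $\mathcal C$. Let $\pi_1\ge\pi_2\ge\cdots$ be their posterior probabilities, padded with zeros. The smallest error probability of any decoder with list size $L$ is
$$P_e^*(L)=\mathbb E\sum_{j>L}\pi_j\le P_e(L).$$

We call $W$ an *erasure channel* if its log-likelihood ratio (LLR) takes only the values $0$ and $\pm\infty$. Let $\mathrm{Poi}(\lambda)$ denote a Poisson variable of mean $\lambda$, and set
$$\Pi_L(\lambda)=\mathbb P(\mathrm{Poi}(\lambda)>\log_2L),\qquad \Pi_L(\infty)=1 .$$

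### A. Lower Bounds

**Theorem 1 (Poisson bound – BEC).** *Let $\mathcal C$ be linear and $W=\mathrm{BEC}(\varepsilon)$, with $\varepsilon\in(0,1)$. Let $1\le L\le L'$, and define $\lambda$ by $P_e(L)=\Pi_L(\lambda)$. Then*
$$P_e(L')\ge \Pi_{L'}(\lambda)-\frac1d\Bigl(1+\frac{\varepsilon}{1-\varepsilon}\log_2L'\cdot\ln(dL')\Bigr).$$

For $L=1$ we have $\lambda=-\ln(1-P_e(1))$. For $L=2^k$ and $L'=2L$, the exponent $2$ in (1) becomes $(k+2)/(k+1)$.

**Theorem 2 (Quadratic bound – any other BMSC).** *Let $W$ be a BMSC that is not an erasure channel. There are constants $c_W,A_W>0$ with the following property. Let $\mathcal C$ be any binary code, linear or not, let $1\le L\le L'$, and put $P=P_e(L)$. If $P>0$ and $d\ge A_W\ln^2(2L'/P)$, then*
$$P_e(L')\ge P_e^*(L')\ge c_W\frac{L}{L'}P^2. \tag{2}$$
*If moreover $L=1$ and $L'=2$, then*
$$P_e^*(2)\ge c_WP^2\ln(e/P). \tag{3}$$

Both theorems allow lists of size $e^{o(\sqrt d)}$, while iterating (1) as in [1] requires $d$ to be exponential in the list size on a general BMSC.

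### B. Optimality

**Definition 1 (Optimal bound).** For $P\in(0,1)$, let $\Phi_W(P,L)$ be the infimum of $\liminf P_e(L)$ over all sequences of linear codes with $d\to\infty$ and $P_e(1)\to P$.

**Theorem 3 (Optimality).**

*(a) On the BEC, for every $\lambda>0$ there are linear codes with $d\to\infty$ such that $P_e(L)\to\Pi_L(\lambda)$ for every $L$. Hence Theorem 1 is asymptotically tight for every pair $L\le L'$, and*
$$\Phi_W(P,L)=\Pi_L(-\ln(1-P)).$$

*(b) On any other BMSC, for $P\le1/2$, $L\ge3$, and $\rho\in(0,1)$,*
$$c_WP^2\ln(e/P)\le\Phi_W(P,2)\le AP^2\ln(e/P),$$
$$c_W\frac{P^2}{L}\le\Phi_W(P,L)\le\min\Bigl\{AP^2,\;A_\rho\frac{P^{1+\rho}}{L^{\rho}}\Bigr\},$$
*where $A$ depends only on $W$, and $A_\rho$ only on $W$ and $\rho$.*

### C. Scaling Exponent of MAP Decoding with List

The following consequence of Theorems 1 and 2 sharpens [1, Theorem 3]. It covers polar codes, whose minimum distance diverges [1].

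**Corollary 1 (Mother curve).** *Suppose that a family of linear codes with $d\to\infty$ obeys a scaling law under MAP decoding, with exponent $\mu$ and mother curve $f$. Along $N^{1/\mu}(C-R)=z$, for every fixed $L$,*
$$f(z)\ge\limsup P_e(L)\ge\liminf P_e(L)\ge
\begin{cases}\Pi_L(-\ln(1-f(z)))&\text{on the BEC},\\ c_Wf(z)^2/L&\text{on any other BMSC}.\end{cases}$$

## III. Proof of the Poisson Bound for $W=\mathrm{BEC}(\varepsilon)$

Let $H$ be a parity-check matrix of $\mathcal C$. For a set $y$ of positions, let $D(y)=|y|-\operatorname{rank}H_y$ be the dimension of the subcode supported on $y$. If $y$ is the erased set, then $K=2^{D(y)}$. Write $\phi_j(\lambda)=\mathbb P(\mathrm{Poi}(\lambda)\le j)$, with $\phi_j(\infty)=0$.

### A. Sprinkling Step

**Lemma 1 (Poisson mixture).** *Let $\delta\in[0,1]$ and $\gamma=\varepsilon\delta/(1-\varepsilon+\varepsilon\delta)$. There is a random variable $\Theta\in[0,\infty]$ such that, for every integer $j\ge0$,*
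$$\mathbb E\phi_j(\Theta)\le\mathbb P(D(y)\le j)\le\mathbb E\phi_j(\Theta)+j\gamma+2^j(1-\delta)^d .$$

*Proof.* Form $\omega\subseteq y$ by deleting each element of $y$ independently with probability $\delta$. If $D(y)\le j$, then $y$ supports fewer than $2^j$ nonzero codewords. Each of them is supported on $\omega$ with probability at most $(1-\delta)^d$. Therefore
$$\mathbb P(D(y)\le j,\ D(\omega)>0)\le2^j(1-\delta)^d. \tag{4}$$
Set $\Theta=\infty$ when $D(\omega)>0$.

Now condition on $\omega$, with $D(\omega)=0$. The positions outside $\omega$ are erased independently with probability $\gamma$. Scan them in order, maintaining a set $b$ that initially equals $\omega$. Call the current position *critical* if its column of $H$ lies in the span of the columns indexed by $b$. Skip a critical position. Add a noncritical position to $b$ if and only if it is erased.

At the end, $b$ indexes a basis for the columns of $H_y$. Hence $D(y)$ is the number of erased critical positions. The scan never examines whether a critical position is erased. Thus, given its history, $D(y)$ is binomial with parameters $(Q,\gamma)$, where $Q$ is the number of critical positions.

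Put $\gamma'=-\ln(1-\gamma)$ and $\Theta=Q\gamma'$. Take a unit-rate Poisson process and divide $[0,\Theta)$ into $Q$ cells of length $\gamma'$. The number $B$ of occupied cells is binomial $(Q,\gamma)$. The number $B'$ of points in these cells is $\mathrm{Poi}(\Theta)$, and $B\le B'$.

If $B\le j<B'$, then one of the $j$ gaps between the first $j+1$ points has length at most $\gamma'$. This has probability at most $j\gamma$. Averaging and using (4) proves the claim. ∎

### B. Proof of Theorem 1

Let $k=\lfloor\log_2L\rfloor$ and $k'=\lfloor\log_2L'\rfloor$. Consider $h=\phi_{k'}\circ\phi_k^{-1}$ on $[0,1]$. Since $\phi_j'(t)=-e^{-t}t^j/j!$, we have
$$h'(\phi_k(t))=\frac{k!}{k'!}\,t^{k'-k}.$$
As $\phi_k$ is decreasing, $h$ is increasing and concave. Jensen's inequality and the first bound of Lemma 1 give
$$\mathbb E\phi_{k'}(\Theta)\le h(\mathbb E\phi_k(\Theta))\le h(1-P_e(L))=\phi_{k'}(\lambda).$$
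The second bound of Lemma 1 then gives
$$1-P_e(L')\le\phi_{k'}(\lambda)+k'\gamma+L'(1-\delta)^d .$$
Choose $\delta=\min\{1,\ln(dL')/d\}$ and use $\gamma\le\varepsilon\delta/(1-\varepsilon)$. ∎

## IV. Proof of the Quadratic Bound for Any Other BMSC

Given $X=x$, the LLRs $z_i=\ln\bigl(W(Y_i|x_i)/W(Y_i|x_i\oplus1)\bigr)$ are i.i.d. with values in $(-\infty,\infty]$. Let $\nu$ be their law restricted to $\mathbb R$. The measure $e^{-z/2}\nu(dz)$ is symmetric about zero, and its mass is the Bhattacharyya parameter $Z$ [10, Ch. 4]. Since $W$ is not an erasure channel, $Z<1$ and $\nu((-\infty,0))>0$.

Fix $M\ge1$ so large that
$$\nu([-M,0))>0,\qquad 6\,\nu((M,\infty))\le\nu((-\infty,0]). \tag{5}$$
Let $\sigma$ be the symmetric probability measure on $[-M,M]$ proportional to $e^{-z/2}\nu(dz)$.

For a codeword $x'\ne x$, put
$$G_{x'}=\ln\frac{p(Y|x')}{p(Y|x)}=-\sum_{i:\,x_i'\ne x_i}z_i .$$
A set of LLR vectors is *decreasing* if it is preserved when a coordinate is lowered. For continuous output alphabets, sums over outputs are to be read as integrals.

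### A. Push Step: Separating Two Likely Codewords

The first lemma says that, under $\sigma$, a decreasing set cannot have much more mass near one level of the sum than near a somewhat lower level. It is proved in Appendix A.

**Lemma 2 (No accumulation).** *There is $A_0=A_0(W)$ with the following property. Let $g\ge1$, $\ell\ge A_0g^2$, $G_0>-g$, and $G=G_0-\sum_{i\le\ell}z_i$. For every decreasing $E\subseteq[-M,M]^\ell$,*
$$\int_{E\cap\{G<g\}}e^{-|G|/2}\,d\sigma^\ell\le A_0\,\sigma^\ell\bigl(E\cap\{g\le G\le g+2M\}\bigr).$$

Fix an integer $r\ge1$. Let $E_{x,x'}$ be the set of outputs for which $x'$ is among the first $r$ elements of $\mathcal C\setminus\{x\}$ in the likelihood order. Define
$$B(x,x')=\mathbb P(Y\in E_{x,x'},\ G_{x'}\ge g\mid X=x).$$

**Lemma 3 (Pushing a pair).** *There is $A_1=A_1(W)\ge1$ such that, if $g\ge1$ and $d\ge A_1g^2$, then*
$$\sum_{y\in E_{x,x'}\cap E_{x',x}}\min\{p(y|x),p(y|x')\}\le A_1e^{g/2}\bigl(B(x,x')+B(x',x)\bigr).$$

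*Proof.* Let $I$ be the set of the $n\ge d$ positions where $x$ and $x'$ differ. Only outputs with finite LLRs on $I$ contribute. Write $G=G_{x'}$. Let $\ell$ be the number of $i\in I$ with $|z_i|\le M$, and let $S$ be the sum of these $z_i$.

Exchanging the roles of $x$ and $x'$ negates all $z_i$ with $i\in I$. Hence every output satisfies one of the following conditions, for at least one of the two orientations of the pair:

- (a) $G\ge g$;
- (b) $|G|<g$, and at least $n/3$ of the $z_i$ with $i\in I$ exceed $M$;
- (c) $|G|<g$, $\ell\ge n/3$, and $S\ge0$.

Fix an orientation, say $X=x$, and fix the LLRs outside $I$. Lowering $z_i$ by $J$, for some $i\in I$, raises $G_{x'}$ by $J$ and every other $G_{x''}$ by $J$ or $0$. Therefore $E_{x,x'}$ becomes a decreasing set $E\subseteq\mathbb R^I$.

Since $\min\{p(y|x),p(y|x')\}=p(y|x)\min\{1,e^G\}$, it suffices to bound the integral of $\min\{1,e^G\}\,d\nu^n$ over each of the three parts of $E$ by a constant times $e^{g/2}\nu^n(E\cap\{G\ge g\})$. This is immediate for (a).

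For (b), let $k=\lfloor n/6\rfloor$, so that $kM\ge2g$ when $A_1$ is large. Replacing $k$ coordinates that exceed $M$ by nonpositive values maps part (b) into $E\cap\{G\ge g\}$. Summing over the choice of these coordinates gives
$$\binom{\lceil n/3\rceil}{k}\nu((-\infty,0])^k\,\nu^n(E\cap\text{(b)})\le\binom nk\nu((M,\infty))^k\,\nu^n(E\cap\{G\ge g\}).$$
The ratio of the two binomial coefficients is at least $6^{-k}$. By (5), $\nu^n(E\cap\text{(b)})\le\nu^n(E\cap\{G\ge g\})$.

For (c), fix also the set of $\ell\ge n/3$ positions with $|z_i|\le M$, and the values at the other positions. Then $G=G_0-S$ for a constant $G_0$, and part (c) is empty unless $G_0>-g$. On $[-M,M]^\ell$, the measure $\nu^\ell$ is a constant multiple of $e^{-G/2}\sigma^\ell$. Moreover,
$$\min\{1,e^G\}e^{-G/2}=e^{-|G|/2},\qquad \mathbf 1\{g\le G\le g+2M\}\le e^{g/2+M}e^{-G/2}\mathbf 1\{G\ge g\}.$$
Lemma 2 now gives the required bound, with constant $A_0e^M$. ∎

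### B. Count Step: From Pairs to Ranks

**Lemma 4 (Ranks).** *If $g\ge1$ and $d\ge A_1g^2$, then for all $r,L'\ge1$,*
$$r^2\,\mathbb E\pi_{r+1}\le2A_1e^{g/2}\,\mathbb E\sum_{i\le r}\sum_j\pi_j\mathbf 1\{\pi_j\le e^{-g}\pi_i\}\le2A_1e^{g/2}\bigl(rP_e^*(L')+L'e^{-g}\bigr).$$

*Proof.* Sum Lemma 3 over unordered pairs and divide by $|\mathcal C|$. Every pair among the first $r+1$ codewords contributes to the left side, which is therefore at least $\binom{r+1}2\mathbb E\pi_{r+1}$. On the right side, $x'$ is strictly more likely than $x$, so it is among the first $r$ codewords of $\mathcal C$. This proves the first inequality.

For the second, the terms with $j>L'$ contribute at most $rP_e^*(L')$. Those with $j\le L'$ contribute at most $L'e^{-g}\sum_{i\le r}\mathbb E\pi_i\le L'e^{-g}$. ∎

*Proof of (2).* Put $r_0=\lceil L/2\rceil$. If $K>L$, then the group of codewords tied with $X$ ends at rank $K\ge2r_0$. At least half of that group has rank greater than $r_0$. Hence
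$$P=P_e(L)\le2P_e^*(r_0). \tag{6}$$

Let $\eta=cP^2L/L'$, where $c\le1/e$ is a small constant, and suppose that $P_e^*(L')\le\eta$. For each $r\le L'$, apply Lemma 4 with $e^{-g}=r\eta/L'$. Here $1\le g\le2\ln(L'/P)+\ln(1/c)$, so the distance condition holds if $A_W$ is large enough. We obtain
$$\mathbb E\pi_{r+1}\le4A_1r^{-3/2}\sqrt{L'\eta}.$$
Since $\sum_{r\ge r_0}r^{-3/2}\le3/\sqrt{r_0}\le5/\sqrt L$, it follows that
$$\frac P2\le P_e^*(L')+\sum_{r=r_0}^{L'-1}\mathbb E\pi_{r+1}\le(c+20A_1\sqrt c)P .$$
For small $c=c(W)$ this is a contradiction. ∎

### C. The Logarithmic Factor for List Size Two

Let $F$ be the event that $X$ comes first in the likelihood order. For $u\ge0$, let $N_u$ be the number of $x'\ne X$ with $G_{x'}\ge-u$, and put $m_u=\mathbb E[N_u;F]$.

On $F$, the variable $N_u$ counts the indices $j\ge2$ with $\pi_j\ge e^{-u}\pi_1$. Also $\mathbb P(F\mid Y)=\pi_1$. Writing $\pi_j=\pi_1\int_0^\infty e^{-u}\mathbf 1\{\pi_j\ge e^{-u}\pi_1\}\,du$, we obtain
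$$P_e^*(L)=\int_0^\infty e^{-u}\,\mathbb E[(N_u-L+1)_+;F]\,du, \tag{7}$$
$$T(g):=\mathbb E\sum_{j\ge2}\min\{\pi_j,e^{-g}\pi_1\}=\int_g^\infty e^{-u}m_u\,du. \tag{8}$$

*Proof of (3).* Let $P=P_e(1)$. By (2), we may assume $P\le1/e$. Since $P\ln(e/P)\le1$, we may also assume $P_e^*(2)\le P/4$. Then (6) gives $\mathbb E\pi_2\ge P/4$.

Put $u_1=\ln(1/P)$ and $u_2=2u_1$. Lemma 4 with $r=1$ yields
$$T(g)\ge\kappa Pe^{-g/2}\quad(u_1\le g\le u_2),\qquad\kappa=1/(8A_1). \tag{9}$$

We next apply the DI argument of [1] at level $u\le u_2$. Given $X=x$, each event $\{G_{x'}\ge-u\}$ is decreasing and has probability at most $\beta=Z^de^{u/2}$. If $A_W$ is large enough, then $\beta\le\sqrt P$.

Let $h$ be the probability of the union of these events. Adding them one at a time, we find a subfamily whose union has probability $a$ within $\beta/2$ of $h/2$. The remaining events have a union of probability at least $h-a$. By Harris's inequality [3], two events occur with probability at least $a(h-a)\ge(h^2-\beta^2)/4$. Averaging over $x$ gives
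$$\mathbb P(N_u\ge2)\ge\tfrac14(h_u^2-P),\qquad h_u=\mathbb P(N_u\ge1).$$

Write $Q_u=\mathbb E[(N_u-1)_+;F]$. We have both $Q_u\ge m_u-h_u$ and $Q_u\ge\mathbb P(N_u\ge2)-P$. Use the first bound if $h_u\le m_u/2$, and the second otherwise. For every $w\in[0,1]$, this gives
$$Q_u\ge\min\Bigl\{\frac{m_u}2,\frac{m_u^2}{16}\Bigr\}-2P\ge\frac{wm_u}8-\frac{w^2}{16}-2P\qquad(u\le u_2).$$
For $u>u_2$, we use $Q_u\ge(m_u-1)_+\ge wm_u/8-1$.

Take $w(u)=\frac\kappa2Pe^{\min\{u,u_2\}/2}$. By (8) and (9),
$$\int_{u_1}^\infty e^{-u}w(u)m_u\,du\ge\int_{u_1}^{u_2}w'(g)T(g)\,dg\ge\frac{\kappa^2}4P^2u_1 .$$
Also $\int_{u_1}^{u_2}e^{-u}w(u)^2du=\kappa^2P^2u_1/4$. Substituting in (7),
$$P_e^*(2)\ge\frac{\kappa^2}{64}P^2\ln(1/P)-3P^2 .$$
Together with (2), this proves (3), after decreasing $c_W$. ∎

## V. Proof of Optimality

The lower bounds in Theorem 3 follow from Theorems 1 and 2. For the upper bounds, take the direct sum of $b$ repetition codes of length $d$. Let $\xi_1,\dots,\xi_b$ be the total LLRs of the blocks. Then
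$$K=\#\Bigl\{U\subseteq\{1,\dots,b\}:\sum_{j\in U}\xi_j\le0\Bigr\}.$$
Let $\beta=\mathbb P(\xi_1\le0)\le Z^d$. Choose $b$ so that $b\beta\to\lambda=-\ln(1-P)$ as $d\to\infty$. Then $P_e(1)=1-(1-\beta)^b\to P$.

*Proof of Theorem 3(a).* On the BEC, $\log_2K$ is binomial $(b,\varepsilon^d)$, and so it converges in law to $\mathrm{Poi}(\lambda)$. ∎

These codes can be added as a short direct summand to any code with growing distance and vanishing error probability. So part (a) remains true for codes that approach capacity.

*Proof of Theorem 3(b).* Here $P\le\lambda\le\min\{1,2P\}$. The constants $A$ and $A_\rho$ may change from line to line.

The probability measure $Z^{-1}e^{-z/2}\nu(dz)$ is symmetric, nondegenerate, and has all moments. Apply the Berry–Esseen theorem to a sum of $d$ variables with this law. Every unit interval has probability $O(d^{-1/2})$, and some fixed interval $[-t_0,0]$ has probability $\Omega(d^{-1/2})$. Undoing the change of measure gives, for large $d$,
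$$b\,\mathbb P(t\le\xi_1\le t+1)\le A\lambda e^{t/2}\qquad(t\in\mathbb R). \tag{10}$$

Two or more blocks are nonpositive with probability $O(\lambda^2)$. Suppose that exactly one is, with value $-s$. Then $K>2$ requires another block in $(0,s]$, and $K>3$ requires two such blocks. By (10), for $k=1,2$,
$$P_e(k+1)\le A\lambda^2+A\sum_{t=0}^\infty\lambda e^{-t/2}\min\{1,A\lambda e^{t/2}\}^k .$$
This is $O(\lambda^2\ln(e/\lambda))$ for $k=1$ and $O(\lambda^2)$ for $k=2$. The latter bound extends to all $L\ge3$ by monotonicity.

For the dependence on $L$, we use Gallager's technique [11]. Put $a_j=e^{-\xi_j/(1+\rho)}$. Since $\rho/(1+\rho)<1/2<1/(1+\rho)$, (10) implies
$$b\,\mathbb E[a_1^\rho;\xi_1\le0]+b\,\mathbb E[a_1;\xi_1>0]\le A_\rho\lambda. \tag{11}$$

If $K>L$, then some $\xi_j$ is nonpositive, and at least half of the sets counted by $K$ contain $j$. Hence
$$a_j(V_j-1)\ge\frac{L-1}2,\qquad V_j=\prod_{i\ne j}(1+a_i).$$

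We claim that $\mathbb E(V_j-1)^\rho\le A_\rho\lambda^\rho$. The event that all $\xi_i$ with $i\ne j$ are positive contributes at most $(e^{A_\rho\lambda}-1)^\rho$, by Jensen's inequality and (11). Its complement contributes at most
$$b\,\mathbb E[(1+a_1)^\rho;\xi_1\le0]\,\bigl(\mathbb E(1+a_1)^\rho\bigr)^{b}\le A_\rho\lambda .$$
This proves the claim. A union bound over $j$, Markov's inequality, and (11) now give $P_e(L)\le A_\rho\lambda^{1+\rho}L^{-\rho}$. ∎

## VI. Further Results for the Gaussian Channel

### A. Explicit and Exact Constants

**Theorem 4 (Gaussian channel).** *Let $W$ be a binary-input additive white Gaussian noise channel. For all $P\in(0,1)$ and $L\ge1$,*
$$\Phi_W(P,L)\ge\frac{P^2}{P+(L-1)(1-P)}. \tag{12}$$
*For every $L\ge4$,*
$$\lim_{P\to0}\frac{\Phi_W(P,L)}{P^2}=\frac1{L-2}. \tag{13}$$

The proof uses a version of the convex-order comparison between associated and independent indicators [12]. It is proved in Appendix B.

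**Lemma 5 (Poisson comparison).** *Fix an integer $k\ge1$ and put $\Psi(m)=\mathbb E(\mathrm{Poi}(m)-k)_+$. For every $\eta>0$ there is $\delta>0$ with the following property. Let $N$ count how many of finitely many decreasing events of independent variables occur. Suppose that each has probability at most $\delta$, and let $F$ be any event with $\mathbb P(F^c)\le\delta$. Then*
$$\mathbb E[(N-k)_+;F]\ge\Psi(\mathbb E[N;F])-\eta .$$

### B. Proof of Theorem 4

The LLRs have law $\mathcal N(\tau/2,\tau)$ for some $\tau>0$, and ties have probability zero. Consider linear codes with $d\to\infty$ and $P_e(1)\to P$. By symmetry, we may assume $X=0$.

*Proof of (12).* Let $x'$ have weight $n$, and let $E$ be the event that it is the most likely nonzero codeword. The variable $G_{x'}$ is independent of the component of the LLR vector orthogonal to $x'$. Increasing $G_{x'}$ with this component fixed preserves $E$. Thus $\mathbb P(E\mid G_{x'}=s)$ is nondecreasing in $s$.

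Given $G_{x'}\ge0$, the density of $G_{x'}$ is proportional to $e^{-s/2-s^2/(2n\tau)}$. It converges in total variation to $\frac12e^{-s/2}$ as $n\to\infty$. Two nondecreasing functions of one random variable are positively correlated. Hence, uniformly in $g\ge0$ and $x'$,
$$\mathbb E[\min\{1,e^{G_{x'}-g}\};E,\ G_{x'}\ge0]\ge\bigl(2e^{-g/2}-e^{-g}-o(1)\bigr)\,\mathbb P(E,\ G_{x'}\ge0).$$
Summing over $x'$ gives
$$T(g)\ge P(2e^{-g/2}-e^{-g})-o(1). \tag{14}$$
By the definition of $T$, we have $P_e(L)\ge T(g)-(L-1)e^{-g}\mathbb E\pi_1$, and $\mathbb E\pi_1\to1-P$. Choosing $e^{-g/2}=P/(P+(L-1)(1-P))$ proves (12).

*Lower bound in (13).* Put $k=L-1$. Fix $0<t_1<k<t_2$ and $\eta>0$, and let $P$ be small. Set $t(u)=Pe^{u/2}$, and define $u_1,u_2$ by $t(u_i)=t_i$. The function $\Psi$ is convex, with $\Psi'(t)=\mathbb P(\mathrm{Poi}(t)\ge k)$. Hence $a(u)=\Psi'(\min\{t(u),t_2\})$ is nondecreasing with values in $[0,1]$.

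For $u_1\le u\le u_2$ and large $d$, Lemma 5 and convexity give
$$\mathbb E[(N_u-k)_+;F]\ge\Psi(t(u))+a(u)(m_u-t(u))-\eta .$$
For $u>u_2$, the left side is at least $(m_u-k)_+\ge a(u)(m_u-t(u))$.

By (8) and (14), for all $g\ge u_1$,
$$\int_g^\infty e^{-u}(m_u-t(u))\,du\ge-Pe^{-u_1}-o(1).$$
Integrating by parts, the integral of $e^{-u}a(u)(m_u-t(u))$ over $[u_1,\infty)$ obeys the same lower bound. Therefore (7) yields
$$\frac{\Phi_W(P,L)}{P^2}\ge2\int_{t_1}^{t_2}\frac{\Psi(t)}{t^3}\,dt-\frac{\eta+P}{t_1^2}.$$
Let $P\to0$, then $\eta\to0$, and then $t_1\to0$ and $t_2\to\infty$. The limit is
$$2\int_0^\infty\frac{\Psi(t)}{t^3}\,dt=\int_0^\infty\frac{\Psi'(t)}{t^2}\,dt=\int_0^\infty\frac{e^{-t}t^{k-2}}{(k-1)!}\,dt=\frac1{L-2}. \tag{15}$$

*Upper bound in (13).* Use the codes of Section V. The density of $\xi_1$, multiplied by $b$, converges to $\frac\lambda2e^{s/2}$ and is at most $(1+o(1))\frac\lambda2e^{s/2}$. By dominated convergence, we may estimate $P_e(L)$ with the $\xi_j$ replaced by a Poisson process of this intensity. There are three cases.

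1. Three or more points are negative. This has probability $O(\lambda^3)$.

2. Exactly two points are negative, with sum $-s$. Then $K=4\le L$, unless there is a point in $(0,s]$. The latter has probability at most $\min\{1,\lambda e^{s/2}\}$. The conditional law of $s$ does not depend on $\lambda$, so this case contributes $o(\lambda^2)$.

3. Exactly one point is negative, at $-s$. Then $K>L$ requires either $L-1$ points in $(0,s]$, or two positive points with sum at most $s$. By the substitution $t=\lambda e^{s/2}$ and (15), the first possibility contributes at most
$$\int_0^\infty\frac\lambda2e^{-s/2}\,\mathbb P(\mathrm{Poi}(\lambda e^{s/2})\ge L-1)\,ds\le\frac{\lambda^2}{L-2}.$$
The second contributes at most $\int_0^\infty\lambda e^{-s/2}\min\{1,\lambda^2se^{s/2}\}\,ds=O(\lambda^3\ln^2(1/\lambda))$.

Since $\lambda\sim P$, this proves (13). ∎

## VII. Concluding Remarks

For linear codes of growing minimum distance, the largest possible gain from a finite list is determined exactly on the BEC. On every other BMSC, it is determined up to a constant factor for each fixed $L$ and all $P\le1/2$. Off the erasure channel, no finite list can do more than square the error probability, up to a constant factor.

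Some questions remain open. We have not found $\Phi_W(P,L)$ exactly on any non-erasure channel, and its dependence on $L$ is determined only up to a factor $L^{o(1)}$. We conjecture that direct sums of repetition codes are extremal on the Gaussian channel for all $P$ and $L$. We do not know the best exponent of $P_e(L)$ in (2) when $L\ge2$.

Finally, (1) can still be the better bound for a single step. The constant $c_W$ is not optimized, and (1) needs a smaller minimum distance when the error probability is very small.

## Appendix

### A. Proof of Lemma 2

We use an exchangeable pair, as in Stein's method. Write $\langle f\rangle=\int_Ef\,d\sigma^\ell$, $S=\sum_iz_i$, and $J_i=(z_i-t)_+$. Let $\varphi\ge0$ be bounded.

Exchanging $z_i$ and $t$ preserves $\sigma^{\ell+1}$. When $t<z_i$, it keeps $z$ in $E$ and raises $G$ by $J_i$. Hence
$$\Bigl\langle\int J_i\,\varphi(G+J_i)\,\sigma(dt)\Bigr\rangle\le\Bigl\langle\varphi(G)\int(t-z_i)_+\,\sigma(dt)\Bigr\rangle .$$
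Since $\sigma$ has mean zero, $\int(t-z_i)_+\sigma(dt)=\int J_i\,\sigma(dt)-z_i$. Summing over $i$ gives $\langle\Delta\rangle\le0$, where
$$\Delta=\sum_i\int J_i\bigl(\varphi(G+J_i)-\varphi(G)\bigr)\sigma(dt)+S\varphi(G).$$

Choose
$$\psi(s)=e^{-|s|/2}+g^{-1}e^{s/(2g)},\qquad\varphi(s)=\mathbf 1\{s\le g+2M\}\int_{-\infty}^s\psi .$$
Then $\varphi\le6g\psi$ and $\varphi\le8e^M$. Also, $\psi(s+J)\ge e^{-M}\psi(s)$ for $0\le J\le2M$.

The function $v(z)=\int(z-t)_+^2\sigma(dt)$ is convex and nondecreasing. By (5), there is $a>0$ with $v_0=v(-a)>0$. We distinguish three ranges of $G$.

- If $G>g+2M$, then $\Delta=0$.
- If $g\le G\le g+2M$, then $\Delta\ge-24Me^M\ell$, since $J_i\le2M$ and $|S|\le M\ell$.
- If $G<g$, then $S=G_0-G>-2g\ge-a\ell$ for large $A_0$. Jensen's inequality gives $\sum_iv(z_i)\ge v_0\ell$. Therefore, again for large $A_0$,
$$\Delta\ge\bigl(e^{-M}v_0\ell-12g^2\bigr)\psi(G)\ge\tfrac12e^{-M}v_0\ell\,e^{-|G|/2}.$$

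Substituting these bounds in $\langle\Delta\rangle\le0$ proves the lemma, provided that also $A_0\ge48Me^{2M}/v_0$. ∎

### B. Proof of Lemma 5

Put $m=\mathbb E[N;F]$ and $\chi(m)=m-\Psi(m)=\mathbb E\min\{\mathrm{Poi}(m),k\}$. It suffices to prove that
$$\mathbb E\min\{N,k\}\le\chi(m)+\eta .$$
The function $\chi$ is nondecreasing and $1$-Lipschitz, and it tends to $k$. So we may assume $m\le m_0$, for some $m_0=m_0(k,\eta)$.

Assign the events independently and uniformly to $r$ groups. Let $V_a$ indicate that some event of group $a$ occurs. We have $\min\{N,k\}\le\min\{\sum_aV_a,k\}$, unless two of the first $k$ occurring events share a group. This exception costs at most $k^3/r$ in expectation.

Fix the assignment. If $R$ is the sum of the indicators other than $V_a$, Harris's inequality gives
$$\mathbb E\min\{R+V_a,k\}\le\mathbb E\min\{R,k\}+\mathbb P(V_a=1)\,\mathbb P(R<k).$$
Thus replacing the $V_a$, one at a time, by independent copies does not decrease the expectation.

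Let $y_a=\mathbb P(V_a=1)$. By Le Cam's inequality [13], the sum of the independent copies is within $\sum_ay_a^2$ of $\mathrm{Poi}(\sum_ay_a)$ in total variation. Hence
$$\mathbb E\min\Bigl\{\sum_aV_a,k\Bigr\}\le\chi\Bigl(\sum_ay_a\Bigr)+k\sum_ay_a^2 .$$

Let $m^{(a)}$ be the contribution of group $a$ to $m$. Then $y_a\le m^{(a)}+\delta$. Averaged over the assignment, $\sum_a(m^{(a)})^2$ is at most $m^2/r+\delta m$. Altogether,
$$\mathbb E\min\{N,k\}\le\chi(m)+\frac{k^3}r+r\delta+2k\Bigl(\frac{m_0^2}r+\delta m_0+r\delta^2\Bigr).$$
Choose $r$ large and then $\delta$ small. ∎
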